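\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tw}{\operatorname{tw}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the expansion of Hanoi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Hanoi graph} $H_p^n$ records the positions and legal moves of the \emph{Tower of Hanoi} puzzle with $n$ discs and $p\ge 3$ pegs. Eppstein, Frishberg, and Maxwell proved that for fixed $p$ its \emph{expansion} is $\Theta(((p-2)/p)^n)$, and hence that its \emph{treewidth} is $\Theta((p-2)^n)$. Their proof builds a multicommodity flow by three nested recursions. We give a proof by a single half-page induction, which uses no flows and rests on the fact that pairwise intersecting intervals have a common point. It applies directly to vertex expansion and gives explicit constants for all $p$ and $n$.
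\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Background and motivation}
A position in the \emph{Tower of Hanoi} puzzle distributes $n$ discs of different sizes among $p$ pegs, with each stack decreasing in size from bottom to top. A move transfers the top disc of one stack to another peg and must preserve this ordering. The positions and moves are the vertices and edges of the \emph{Hanoi graph} $H_p^n$; see~\cite{myths} for a general account.

\emph{Expansion} and \emph{treewidth} are two measures of how hard a graph is to cut apart. Eppstein, Frishberg, and Maxwell~\cite{EFM22} showed that for fixed $p$ the treewidth of $H_p^n$ is $O((p-2)^n)$ and $\Omega(n^{-(p-1)/2}(p-2)^n)$, and conjectured that the upper bound is the true order. They later proved this conjecture by determining the order of the expansion~\cite{EFM26}. To our knowledge, theirs is the only previous proof of the tight bounds.

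\subsection{Decomposition and flows}
A standard way to prove that a graph expands is to route flow between all pairs of vertices without overloading any edge~\cite{sinclair}. Eppstein and Frishberg~\cite{EF23} developed a recursive method for constructing such flows, related to the Markov chain decomposition method of Jerrum, Son, Tetali, and Vigoda~\cite{JSTV}. It requires many edges between the parts of the decomposition, and Hanoi graphs have too few. The proof in~\cite{EFM26} overcomes this by tracking the flow through special vertex sets called \emph{facets}.

\subsection{Our contribution}
We keep the decomposition and the facets, but work directly with a cut. Write $h$ for edge expansion and $h_v$ for vertex expansion (Section~\ref{sec:exptw}). We prove the main theorem of~\cite{EFM26} in the following explicit form.

\begin{theorem}
\label{thm:main}
For all $p\ge3$ and $n\ge1$,
\[
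\frac{2}{p}\left(\frac{p-2}{p}\right)^{n-1}
\le\; h_v(H_p^n)\;\le\; h(H_p^n)\;\le\;
(p-1)\left(\frac{p-2}{p}\right)^{n-1}.
\]
In particular, for fixed $p\ge 3$ the expansion of $H_p^n$ is $\Theta(((p-2)/p)^n)$.
\end{theorem}

The proof uses no outside results. As in~\cite{EFM26}, the treewidth then follows from a standard separator lemma and the upper bound of~\cite{EFM22}.

\begin{corollary}
\label{cor:tw}
For all $p\ge3$ and $n\ge1$ we have $\tw(H_p^n)+1\ge (p-2)^{n-1}/3$. For fixed $p\ge3$, $\tw(H_p^n)=\Theta((p-2)^n)$.
\end{corollary}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Hanoi graphs}
Throughout, $p\ge3$ and $q=p-2$. Number the discs $1,\dots,n$ from smallest to largest. A vertex of $H_p^n$ is a tuple $\tau\in\{1,\dots,p\}^n$, where $\tau_k$ is the peg holding disc $k$. An edge moves one disc from a peg $i$ to a different peg $j$, and is present exactly when no smaller disc is on $i$ or $j$. We allow $n=0$, in which case the graph is a single vertex.

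Let $H=H_p^n$ with $n\ge1$, and let $H_i$ be the subgraph induced by the vertices with $\tau_n=i$. Disc $n$ never obstructs another disc, so ignoring it identifies each of $H_1,\dots,H_p$ with $H_p^{n-1}$.

\begin{definition}[\cite{EFM26}]
For distinct pegs $i,j$ and $n\ge0$, the \emph{facet} $\F_{ij}(H_p^n)$ consists of the $q^n$ vertices in which pegs $i$ and $j$ are both empty.
\end{definition}

When $n=0$, every facet is the whole one-vertex graph. Facets of $H_k$ are defined through its identification with $H_p^{n-1}$. Thus $\F_{ij}(H_k)$ consists of the vertices with disc $n$ on peg $k$ and no \emph{smaller} disc on $i$ or $j$; here $k$ may equal $i$ or $j$. We need two observations, both also used in~\cite{EFM26}.

\begin{lemma}
\label{lem:facets}
Let $H=H_p^n$ with $n\ge1$, and let $i\ne j$.
\begin{enumerate}
\item[(i)] $\F_{ij}(H)$ is the disjoint union of the $q$ equal-sized sets $\F_{ij}(H_k)$ with $k\notin\{i,j\}$.
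\item[(ii)] The edges between $H_i$ and $H_j$ form a perfect matching between $\F_{ij}(H_i)$ and $\F_{ij}(H_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), classify the vertices of $\F_{ij}(H)$ by the peg holding disc $n$. For (ii), such an edge moves disc $n$ between pegs $i$ and $j$, which is legal exactly when the other discs avoid both pegs.
\end{proof}

\subsection{Expansion and treewidth}
\label{sec:exptw}
For a set $S$ of vertices in a graph $G=(V,E)$, let $\partial S$ be the set of edges with exactly one end in $S$. Let $\partial_vS$ be the set of vertices outside $S$ that have a neighbor in $S$. The \emph{(edge) expansion} and the \emph{vertex expansion} are
\[
h(G)=\min_{0<|S|\le|V|/2}\frac{|\partial S|}{|S|},
\qquad
h_v(G)=\min_{0<|S|\le|V|/2}\frac{|\partial_v S|}{|S|}.
\]
Since $|\partial_vS|\le|\partial S|$, we have $h_v(G)\le h(G)$.

We write $\one_S$ for the indicator function of $S$, and $d(S,U)=|S\cap U|/|U|$ for the \emph{density} of $S$ in a nonempty set $U$.

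The following standard property of the treewidth $\tw(G)$ is needed only for Corollary~\ref{cor:tw}.

\begin{lemma}[{see \cite[Chapter 7]{cygan}}]
\label{lem:sep}
The vertex set of any graph $G=(V,E)$ can be partitioned into possibly empty sets $A,X,B$ such that $|X|\le\tw(G)+1$, $|A|\le|B|\le2|V|/3$, and no edge joins $A$ to $B$.
\end{lemma}

\section{From flows to intervals}
\label{sec:overview}
The construction in~\cite{EFM26} has three layers. An outer recursion builds the all-pairs flow from shuffling, concentration, transmission, and distribution steps. A second recursion solves the distribution step, spreading flow from a facet over a whole subgraph. It calls a third, which routes flow from one facet to another.

In place of these flows, we attach one real interval to a cut. The interval contains the density of the cut set in every facet, and its length is the size of the vertex boundary divided by $q^n$. The matchings force the intervals of $H_1,\dots,H_p$ to meet pairwise, so they share a point. Measuring all deviations from that point lets us combine them with no loss.

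The statement about facets, Lemma~\ref{lem:interval}(a) below, is a counterpart for cuts of the observation in~\cite[Section~5]{EFM26} that congestion does not accumulate in facet-to-facet routing. The common point is the one-dimensional case of Helly's theorem. Lemma~\ref{lem:interval}(b) uses the familiar $L^1$ formulation of expansion, and it splits a deviation into terms within and between parts, as decomposition arguments such as~\cite{JSTV} do.

\section{Expansion bounds for Hanoi graphs}
\label{sec:expansion}
The lower bound comes from the following lemma, which we prove in Section~\ref{sec:interval}.

\begin{lemma}
\label{lem:interval}
Let $H=H_p^n$ with $n\ge0$. Let $S\subseteq T\subseteq V(H)$, where $T$ contains every neighbor of every vertex of $S$. Then there are real numbers $\ell\le t\le u$ with $u-\ell=|T\setminus S|/q^n$ such that
\begin{enumerate}
\item[(a)] $\ell\le d(S,\F)$ and $d(T,\F)\le u$ for every facet $\F$ of $H$, and
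\item[(b)] $\displaystyle\frac1{p^n}\sum_{x\in V(H)}|\one_S(x)-t|\le\frac q2\,(u-\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<|S|\le p^n/2$, and apply Lemma~\ref{lem:interval} with $T=S\cup\partial_vS$. At least $|S|$ vertices lie outside $S$, so (b) gives
\[
|S|\le|S|\,\bigl(|1-t|+|t|\bigr)
\le\sum_{x\in V(H)}|\one_S(x)-t|
\le\frac{p^n}{2q^{n-1}}\,|\partial_vS|.
\]
Hence $h_v(H_p^n)\ge 2q^{n-1}/p^n$, which is the lower bound.

For the upper bound take $S=V(H_1)$. It has $p^{n-1}\le p^n/2$ vertices, and $|\partial S|=(p-1)q^{n-1}$ by Lemma~\ref{lem:facets}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tw}]
Take $A,X,B$ from Lemma~\ref{lem:sep}, and put $c=p^n/(2q^{n-1})\ge1$. Since $|A|\le p^n/2$ and $\partial_vA\subseteq X$, Theorem~\ref{thm:main} gives $|A|\le c|X|$. Therefore $p^n/3\le|A|+|X|\le2c|X|$, and so $\tw(H_p^n)+1\ge|X|\ge q^{n-1}/3$. The matching bound $\tw(H_p^n)=O(q^n)$ for fixed $p\ge 3$ is proved in~\cite[Section~4]{EFM22}.
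\end{proof}

\section{Constructing the interval}
\label{sec:interval}

\begin{proof}[Proof of Lemma~\ref{lem:interval}]
We use induction on $n$. If $n=0$ and $x$ is the only vertex, take $\ell=t=\one_S(x)$ and $u=\one_T(x)$.

Let $n\ge1$. The sets $S\cap V(H_i)$ and $T\cap V(H_i)$ satisfy the hypothesis in $H_i$, so induction supplies numbers $\ell_i\le t_i\le u_i$ for each $i$. For $i\ne j$, the matching of Lemma~\ref{lem:facets}(ii) joins each vertex of $S\cap\F_{ij}(H_i)$ to a vertex of $T\cap\F_{ij}(H_j)$. Thus
\[
\ell_i\le d\bigl(S,\F_{ij}(H_i)\bigr)\le d\bigl(T,\F_{ij}(H_j)\bigr)\le u_j .
\]
Consequently $t=\max_i\ell_i$ lies in every interval $[\ell_i,u_i]$. Define
\[
\ell=t-\frac1q\sum_{i=1}^p(t-\ell_i),
\qquad
u=t+\frac1q\sum_{i=1}^p(u_i-t).
\]
All the summands are nonnegative, so $\ell\le t\le u$. Moreover,
\[
u-\ell=\frac1q\sum_{i=1}^p(u_i-\ell_i)
=\frac1q\sum_{i=1}^p\frac{|(T\setminus S)\cap V(H_i)|}{q^{n-1}}
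=\frac{|T\setminus S|}{q^n}.
\]

For (a), Lemma~\ref{lem:facets}(i) and the inductive hypothesis give, for any facet $\F=\F_{ij}(H)$,
\[
t-d(S,\F)\le\frac1q\sum_{k\notin\{i,j\}}(t-\ell_k)\le t-\ell,
\qquad
d(T,\F)-t\le\frac1q\sum_{k\notin\{i,j\}}(u_k-t)\le u-t.
\]

For (b), both $t$ and $t_i$ lie in $[\ell_i,u_i]$. By the triangle inequality, the inductive hypothesis, and the identity $q/2+1=p/2$,
\[
\frac1{p^{n-1}}\sum_{x\in V(H_i)}|\one_S(x)-t|
\le\frac q2\,(u_i-\ell_i)+|t_i-t|
\le\frac p2\,(u_i-\ell_i).
\]
Averaging over the $p$ values of $i$ bounds the left side of (b) by $\frac12\sum_i(u_i-\ell_i)=\frac q2(u-\ell)$.
\end{proof}

\end{document}
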